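\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\card}[1]{|#1|}
\newcommand{\epsi}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A problem of Petty on equilateral sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~M.~Petty [Proc.\ Amer.\ Math.\ Soc.\ \textbf{29} (1971), 369--374] conjectured that every $d$-dimensional normed space contains $d+1$ equidistant points.
We prove that a space at any bounded Banach--Mazur distance from $\ell_\infty^d$ contains $d/(\log d)^{O(1)}$ equidistant points.
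More generally, a space whose Euclidean subspaces (of distortion $2$) have dimension at most $k$ contains at least $d\exp(-C\sqrt{k}\log k)$ of them.
This is $d^{1-o(1)}$ whenever $k\leq(\log d)^{2-\epsi}$, and the exponent $1$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a real normed space of dimension $d$.
A subset of $X$ is \emph{equilateral} if all its pairs of distinct points are at the same distance, and $e(X)$ is the largest size of such a subset.
We write $\dBM$ for the Banach--Mazur distance.
The \emph{Dvoretzky dimension} $k(X)$ is the largest $k$ for which $X$ has a subspace $Y$ with $\dBM(Y,\ell_2^k)\leq 2$.
Logarithms are natural, and $c$ and $C$ stand for positive absolute constants whose values may change from line to line.

Kusner \cite{Guy} asked whether $e(\ell_p^d)=d+1$ for $1<p<\infty$.
Swanepoel \cite{Sw} proved this for $p=4$ and disproved it for $1<p<2$.
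It is now known to hold for $2\leq p\leq 4$ \cite{GXZ} and to fail for $p>4$ \cite{Chalmers, Xiong}.
The inequality $e(\ell_p^d)\geq d+1$ is easy, but Petty's conjecture \cite{Petty} that $e(X)\geq d+1$ for every $X$ remains open.
It has been proved for $d\leq 5$ (by Petty for $d=3$, Makeev \cite{Makeev} for $d=4$, and Chalmers and Yang independently for $d=5$; see \cite{Yang}).
Brass \cite{Brass} and Dekster \cite{Dekster} proved it when $\dBM(X,\ell_2^d)\leq 1+1/d$.
Swanepoel and Villa \cite{SV} proved it when $\dBM(X,\ell_\infty^d)\leq 3/2$, and deduced that $e(X)\geq\exp(c\sqrt{\log d})$ for all $X$.
Averkov \cite{Averkov} raised $3/2$ to $2$.
Kobos \cite{Kobos} and Frankl \cite{Frankl} treated subspaces of $\ell_\infty^N$ of small codimension and spaces close to them; in particular, the conjecture holds if the unit ball has at most $4d/3-o(d)$ pairs of facets \cite{Frankl}.

If we only know that $\dBM(X,\ell_\infty^d)\leq D$ for a large constant $D$, then the blocking argument of James \cite{James} gives a subspace to which \cite{SV} applies, and so $e(X)\geq d^{c/\log D}$ (see \cite{MV} for the infinite-dimensional version).
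One cannot do better by passing to such a subspace.
Indeed, for $p=\log d/\log D\geq 2$ the space $\ell_p^d$ is within $D$ of $\ell_\infty^d$, and since it has cotype $p$ with constant $1$, it contains a $2$-isomorphic copy of $\ell_\infty^m$ only if $m\leq d^{\log 2/\log D}$.
Our first result is that the exponent nevertheless does not depend on $D$.

\begin{theorem}\label{th1}
If $d\geq 3$, $D\geq 2$ and $\dBM(X,\ell_\infty^d)\leq D$, then
\[ e(X)\geq \frac{d}{(2^D\log d)^{C\log D}}. \]
In particular, $e(X)\geq d/(\log d)^{O(1)}$ for each fixed $D$.
\end{theorem}
This is sharp up to logarithmic factors.
Alon, Buci\'c and Sauermann \cite{ABS} showed that for all norms on $\R^d$ outside a meagre set, $n$ points determine at most $\frac d2 n\log_2 n$ unit distances.
Hence every neighbourhood of $\ell_\infty^d$ contains spaces with $e(X)=O(d\log d)$.
We prove Theorem~\ref{th1} in Section~\ref{sec3}.

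Our second result does not need $X$ to contain a large copy of $\ell_\infty^m$.
It is enough that $X$ has no large Euclidean subspace.

\begin{theorem}\label{th2}
If $d\geq 2$ and $k=k(X)$, then
\[ e(X)\geq d\exp(-C\sqrt{k}\log k). \]
In particular, if $\epsi>0$ is fixed and $k(X)\leq(\log d)^{2-\epsi}$, then $e(X)\geq d^{1-o(1)}$.
\end{theorem}
Recall that $k(X)\geq c\log d$ for every $X$, by Milman's form of Dvoretzky's theorem \cite{MS}.
So Theorem~\ref{th2} covers all spaces for which that bound is attained, and those which exceed it by a power less than $2$.
These include the spaces isomorphic to a polytopal space with few facets.

\begin{theorem}\label{th3}
Let $N\geq d\geq 3$ and $D\geq 2$.
If $X$ is within Banach--Mazur distance $D$ of a subspace of $\ell_\infty^N$, then
\[ e(X)\geq d\exp\bigl(-CD\sqrt{\log N}\,\log(D\log N)\bigr). \]
\end{theorem}
For example, $e(X)\geq d^{1-o(1)}$ if the unit ball of $X$ can be approximated to within a constant factor by a symmetric polytope with polynomially many facets.
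Theorems~\ref{th2} and~\ref{th3} are proved in Section~\ref{sec4}.
Our bounds fall short of $d+1$, so they do not settle Petty's conjecture for these spaces.
Theorem~\ref{th2} also says nothing when $k(X)\geq(\log d)^2$, for instance for spaces at bounded distance from $\ell_2^d$.

As in \cite{Brass} and \cite{SV}, we perturb an almost equilateral set and apply Brouwer's theorem.
The difficulty is that each point needs about $d$ corrections, and their combined effect on one distance can be much larger than the effect of the correction meant for that distance.
We overcome this by adding to the points a random background which has already used up the effect that a random combination of corrections can have.
The Sauer--Shelah lemma then lets us pass from random corrections to arbitrary ones.
This last step is carried out in Section~\ref{sec2}.

\section{From almost equilateral sets to equilateral sets}\label{sec2}
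A set $A\subseteq\{\pm1\}^m$ \emph{shatters} $U\subseteq\{1,\dots,m\}$ if every element of $\{\pm1\}^U$ is the restriction of an element of $A$.
By the lemma of Sauer \cite{Sauer} and Shelah \cite{Shelah}, if $\card{A}>2^{m-1}$ then $A$ shatters a set of size at least $m/2$.
(The lemma has a long history in the local theory of normed spaces; see e.g.\ \cite{AM, ST}.)

\begin{proposition}\label{prop1}
Let $x_1,\dots,x_m,b_1,\dots,b_m\in X$, $\lambda>0$ and $0<\gamma\leq 1/2$.
For $\sigma\in\R^m$ put $h_{ij}(\sigma)=\sum_{l\neq i,j}\sigma_l b_l$.
Suppose that for all distinct $i,j$,
\begin{equation}\label{eq1}
\norm{(x_i-x_j)-(b_i-b_j)}\leq\lambda/10 \quad\text{and}\quad \norm{x_i-x_j}\geq(1-\gamma/10)\lambda.
\end{equation}
Suppose also that more than half of the vectors $\sigma\in\{\pm1\}^m$ satisfy
\begin{equation}\label{eq2}
\norm{x_i-x_j+4\gamma h_{ij}(\sigma)}\leq(1+\gamma/10)\lambda\quad\text{for all distinct } i,j.
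\end{equation}
Then $e(X)\geq m/2$.
\end{proposition}
\begin{proof}
Let $A$ be the set of $\sigma\in\{\pm1\}^m$ satisfying \eqref{eq2}, and let $U$ be a set shattered by $A$ with $\card{U}\geq m/2$.
Interchanging $i$ and $j$ in \eqref{eq2} and using convexity, we obtain
\begin{equation}\label{eq3}
\norm{x_i-x_j+t\gamma h_{ij}(\sigma)}\leq(1+\gamma/10)\lambda\quad\text{for } \abs{t}\leq 4,\ \sigma\in\operatorname{conv}A.
\end{equation}
For each $\omega\in\{\pm1\}^U$ fix $\sigma^\omega\in A$ with restriction $\omega$, and for $r\in[-1,1]^U$ let
\[ \sigma(r)=\sum_{\omega\in\{\pm1\}^U}\Bigl(\prod_{l\in U}\frac{1+\omega_l r_l}{2}\Bigr)\sigma^\omega. \]
Then $\sigma(r)$ depends continuously on $r$, lies in $\operatorname{conv}A$, and has restriction $r$ to $U$.

Let $K$ be the cube of all symmetric matrices $s=(s_{ij})_{i,j\in U}$ with zero diagonal and entries in $[-1,1]$.
Given $s\in K$ and $i\in U$, let $\sigma^i$ be the value of $\sigma(\cdot)$ at the $i$th row of $s$, and put
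\[ y_i=x_i-\gamma\sum_{l=1}^m\sigma^i_l b_l. \]
Fix distinct $i,j\in U$, and write $z=x_i-x_j$ and $w=\gamma h_{ij}(\sigma^j)-\gamma h_{ij}(\sigma^i)$.
Since $\sigma^i_i=\sigma^j_j=0$ and $\sigma^i_j=\sigma^j_i=s_{ij}$,
\begin{equation}\label{eq4}
y_i-y_j=z+\gamma s_{ij}(b_i-b_j)+w.
\end{equation}
For $\abs{t}\leq 2$ the vector $z+tw$ is the average of two vectors of the form in \eqref{eq3}, so $\norm{z+tw}\leq(1+\gamma/10)\lambda$.
It follows from \eqref{eq1} that also
\[ \norm{z+tw}\geq 2\norm{z}-\norm{z-tw}\geq(1-3\gamma/10)\lambda. \]
Taking $t=(1+\gamma s_{ij})^{-1}$, we see that $\norm{(1+\gamma s_{ij})z+w}$ differs from $(1+\gamma s_{ij})\lambda$ by at most $\frac32\cdot\frac{3}{10}\gamma\lambda$.
By \eqref{eq1} and \eqref{eq4}, the vectors $(1+\gamma s_{ij})z+w$ and $y_i-y_j$ are within $\gamma\lambda/10$ of each other.
Therefore
\[ \Phi_{ij}(s):=\frac{1}{\gamma}\Bigl(1+\gamma s_{ij}-\frac{\norm{y_i-y_j}}{\lambda}\Bigr)\in[-1,1]. \]
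With $\Phi_{ii}=0$ this defines a continuous map $\Phi\colon K\to K$.
It has a fixed point by Brouwer's theorem, and there $\norm{y_i-y_j}=\lambda$ for all distinct $i,j\in U$.
\end{proof}

\section{Lower bounds for spaces isomorphic to $\ell_\infty^d$}\label{sec3}
Theorem~\ref{th1} is the case $\psi=0$ of the following proposition.
The error term $\psi$ will be needed in Section~\ref{sec4}.
From now on $g$ is a standard Gaussian vector in the coordinate space under consideration, and $e_1,e_2,\dots$ is the standard basis.

\begin{proposition}\label{prop2}
There is an absolute constant $C_0\geq 2$ with the following property.
Let $d\geq 3$, $L\geq 2$ and $Q\geq(2^L\log d)^{C_0\log L}$.
Let $X=(\R^d,\norm{\cdot})$, and let $\fhi$ and $\psi$ be seminorms on $\R^d$ such that
\begin{equation}\label{eq5}
\fhi(e_l)\geq 1\ \text{ for all } l,\qquad \fhi(x)\leq L\norm{x}_\infty\ \text{ for all } x,
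\end{equation}
and
\[ \bigl|\norm{x}-\fhi(x)\bigr|\leq\psi(x)\ \text{ for all } x,\qquad \E\psi(g)\leq 1/Q. \]
Then $e(X)\geq d/Q$.
\end{proposition}

The proof needs three lemmas, all of which concern $\fhi$ only.
Throughout this section we fix
\[ \alpha=\frac{1}{2000},\qquad \beta=\frac{\alpha}{L},\qquad \eta=\alpha\beta, \]
\[ J=\Bigl\lfloor\frac{\log L}{\log(1+\alpha)}\Bigr\rfloor,\qquad T=\Bigl\lfloor\frac4\beta\Bigr\rfloor+1,\qquad q=2^T,\qquad R=\lceil C_1Lq\log d\rceil, \]
where the absolute constant $C_1\geq 1$ is chosen in Lemma~\ref{lemma3}.
Since $J\leq C\log L$ and $T\leq CL$, we have
\begin{equation}\label{eq6}
\max\bigl\{(4R)^J,\ (32/\beta)^T,\ q\log d,\ 1/\eta\bigr\}\leq(2^L\log d)^{C\log L}.
\end{equation}

A \emph{block} is a non-zero vector with all coordinates in $\{0,\pm1\}$.
Its \emph{size} is the cardinality of its support, and blocks are \emph{disjoint} if their supports are pairwise disjoint.
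We call a seminorm $\fhi$ on $\R^n$ \emph{flat} if it satisfies \eqref{eq5} and
\[ \fhi(x)\leq(1+\alpha)\norm{x}_\infty\quad\text{whenever $x$ has at most $2R$ non-zero coordinates.} \]
Let $B_\fhi$ be the set of linear functionals $f\leq\fhi$, which we identify with vectors.
Then $\fhi(x)=\max_{f\in B_\fhi}f(x)$.
If $\fhi$ is flat and $f\in B_\fhi$, then $\norm{f}_1\leq L$, and the absolute values of any $2R$ or fewer coordinates of $f$ sum to at most $1+\alpha$.

The first lemma is a version of James's blocking argument \cite{James}.
As only sparse vectors have to be controlled, few dimensions are lost.

\begin{lemma}\label{lemma1}
Let $\fhi$ be a seminorm on $\R^d$ satisfying \eqref{eq5}.
Then there exist $\mu\geq1$ and disjoint blocks $u_1,\dots,u_n$ of size at most $(2R)^J$, with $n\geq\frac12(4R)^{-J}d$, such that the seminorm $x\mapsto\fhi(\mu^{-1}\sum_l x_lu_l)$ on $\R^n$ is flat.
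\end{lemma}
\begin{proof}
Consider the integers $j\geq 0$ for which there is a family of at least $(4R)^{-j}d$ disjoint blocks $u$, each of size at most $(2R)^j$ and with $\fhi(u)\geq(1+\alpha)^j$.
By \eqref{eq5}, $j=0$ is such an integer, and every such integer is at most $J$.
Take the largest $j$ and a corresponding family, and let $\mu=(1+\alpha)^j$.

Among the signed sums $v$ of at most $2R$ members of the family with $\fhi(v)\geq(1+\alpha)\mu$, choose a maximal collection of disjoint ones.
By the choice of $j$ it has fewer than $(4R)^{-j-1}d$ elements, so it involves fewer than $\frac12(4R)^{-j}d$ members of the family.
Let $u_1,\dots,u_n$ be the remaining members.
Every signed sum $v$ of at most $2R$ of them has $\fhi(v)\leq(1+\alpha)\mu$, and flatness follows by convexity.
\end{proof}

Next we construct the random background.
Let $\cZ$ be a family of disjoint blocks, and let $\zeta_a$ $(a\in\cZ)$ be independent random variables, each distributed as half the difference of two independent random signs.
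Define
\[ \Theta_\cZ(v)=\E\,\fhi\Bigl(v+\beta\sum_{a\in\cZ}\zeta_a a\Bigr). \]
This is a convex function of $v$, and by Jensen's inequality it does not decrease when $\cZ$ is enlarged.
By \eqref{eq5},
\begin{equation}\label{eq7}
\fhi(v)\leq\Theta_\cZ(v)\leq\fhi(v)+\beta L=\fhi(v)+\alpha.
\end{equation}
The next lemma gives blocks which are almost equilateral for $\Theta_\cZ$, and which stay so when they are themselves added to the background.

\begin{lemma}\label{lemma2}
Let $\fhi$ be a flat seminorm on $\R^n$.
Then there exist $\lambda\geq1$ and a family of disjoint blocks of size at most $q/2$, partitioned into $\cB=\{b_1,\dots,b_m\}$ and $\cZ$, such that $m\geq\frac12(\beta/32)^Tn$ and
\begin{equation}\label{eq8}
\lambda-\eta\leq\Theta_\cZ(b_i-b_j)\leq\Theta_{\cZ\cup(\cB\setminus\{b_i,b_j\})}(b_i-b_j)\leq\lambda+\eta
\end{equation}
for all distinct $i,j$.
\end{lemma}
\begin{proof}
Call an integer $t\geq0$ \emph{attainable} if there is a family of disjoint blocks of size at most $2^t$, partitioned into $\cF$ and $\cZ$, such that
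\[ \card{\cF}\geq(\beta/32)^tn\quad\text{and}\quad \Theta_\cZ(b)\geq1+t\eta/2\ \text{ for all } b\in\cF. \]
The standard basis with $\cZ=\emptyset$ shows that $0$ is attainable.
On the other hand $T$ is not.
Indeed, a block $b$ of size at most $2^T\leq R$ has $\Theta_\cZ(b)\leq1+2\alpha$ by flatness and \eqref{eq7}, while $T\eta/2>2\alpha$.
Hence there is a $t<T$ such that $t$ is attainable and $t+1$ is not.
Fix corresponding families $\cF$ and $\cZ$, and let $\lambda=1+t\eta/2$.

Call a pair $\{b,b'\}$ of distinct members of $\cF$ \emph{heavy} if at least one of the two blocks $v=b\pm b'$ satisfies
\[ \Theta_{\cZ_v}(v)>\lambda+\eta,\quad\text{where } \cZ_v=\cZ\cup(\cF\setminus\{b,b'\}). \]
Take a maximal matching of heavy pairs, and fix one such block $v$ for each of its pairs.
We claim that the matching has fewer than $\card{\cF}/4$ pairs.

Suppose not.
Select each pair of the matching independently with probability $\beta/4$, and let $\cZ'$ consist of $\cZ$ and those members of $\cF$ that lie in no selected pair.
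Consider one pair, with block $v$.
For each value of $(\zeta_a)_{a\in\cZ_v}$ choose $f\in B_\fhi$ at which $\fhi(v+\beta\sum_{a\in\cZ_v}\zeta_aa)$ is attained; this choice does not depend on the selection.
If the pair is selected, then $\cZ'\subseteq\cZ_v$ and
\[ 0\leq\Theta_{\cZ_v}(v)-\Theta_{\cZ'}(v)\leq\beta\,\E_\zeta\sum_{a\in\cZ_v\setminus\cZ'}\abs{f(a)}. \]
Given that the pair is selected, each $a\in\cZ_v$ lies outside $\cZ'$ with probability at most $\beta/4$.
Also $\sum_{a\in\cZ_v}\abs{f(a)}\leq\norm{f}_1\leq L$.
So the right-hand side has conditional mean at most $\beta^2L/4=\eta/4$.
By Markov's inequality, $\Theta_{\cZ'}(v)\geq\lambda+\eta/2$ with conditional probability at least $1/2$.

Let $\cF'$ be the set of blocks $v$ of selected pairs for which this last inequality holds.
Its expected size is at least $\frac12\cdot\frac\beta4\cdot\frac14\card{\cF}=(\beta/32)\card{\cF}$.
Thus for some selection the families $\cF'$ and $\cZ'$ show that $t+1$ is attainable.
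This contradiction proves the claim.

Let $\cB$ be the set of members of $\cF$ not covered by the matching.
Then $\card{\cB}\geq\card{\cF}/2$, and $\cB$ contains no heavy pair.
Since $\Theta$ is monotone in the family, this gives the last two inequalities in \eqref{eq8}, as well as $\Theta_\cZ(b_i+b_j)\leq\lambda+\eta$.
By convexity,
\[ \Theta_\cZ(b_i-b_j)\geq2\Theta_\cZ(b_i)-\Theta_\cZ(b_i+b_j)\geq\lambda-\eta. \qedhere \]
\end{proof}

To replace the expectations in \eqref{eq8} by actual distances we use Talagrand's inequality \cite[Theorem~6.6]{TalNew} in the following form.
If $\theta$ is a random vector with independent coordinates in $[-1,1]$, and $G$ is convex and $\kappa$-Lipschitz for the Euclidean norm, then
\begin{equation}\label{eq9}
\Prob\bigl(\abs{G(\theta)-\E G(\theta)}>s\bigr)\leq2\exp(-cs^2/\kappa^2)\qquad(s>0).
\end{equation}

\begin{lemma}\label{lemma3}
Let $\fhi$ be a flat seminorm on $\R^n$, and let $v,a_1,\dots,a_r$ be disjoint blocks of size at most $q$ with $\fhi(v)\geq1-2\alpha$.
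Let $y=\sum_l\theta_la_l$, where $\theta_1,\dots,\theta_r$ are independent random variables in $[-1,1]$.
Then with probability at least $1-d^{-4}$,
\[ \abs{\fhi(v+\beta y)-\E\fhi(v+\beta y)}\leq11\eta. \]
\end{lemma}
\begin{proof}
We always have $\fhi(\beta y)\leq\alpha$.
So if $f\in B_\fhi$ and $f(v+\beta y)=\fhi(v+\beta y)$, then $f(v)\geq\fhi(v)-2\alpha$, and $f$ belongs to
\[ B'=\{f\in B_\fhi: f(v)\geq1-4\alpha\}. \]
Let $f\in B'$.
The absolute values of its coordinates on the support of $v$ sum to at least $1-4\alpha$.
By flatness, those of any $R$ or fewer other coordinates sum to at most $5\alpha$.
Obtain $\tilde f$ from $f$ by setting to zero the coordinates on the support of $v$, and also the $R$ remaining coordinates of largest absolute value (all of them, if fewer than $R$ remain).
Then $\abs{f(y)-\tilde f(y)}\leq5\alpha$ and $\norm{\tilde f}_\infty\leq5\alpha/R$, and hence
\[ \sum_l\tilde f(a_l)^2\leq\norm{\tilde f}_1\max_l\abs{\tilde f(a_l)}\leq5\alpha Lq/R. \]
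It follows that the convex function
\[ G(\theta)=\sup_{f\in B'}\Bigl(f(v)+\beta\sum_l\theta_l\tilde f(a_l)\Bigr) \]
is $\beta\sqrt{5\alpha Lq/R}$-Lipschitz, and that $\abs{\fhi(v+\beta y)-G(\theta)}\leq5\eta$ for all $\theta\in[-1,1]^r$.
By \eqref{eq9},
\[ \Prob\bigl(\abs{G(\theta)-\E G(\theta)}>\eta\bigr)\leq2\exp\Bigl(-\frac{c\alpha R}{5Lq}\Bigr), \]
which is at most $d^{-4}$ when $C_1$ is large enough.
\end{proof}

We also need two standard Gaussian estimates, valid for any seminorm $\psi$.
If $a_1,\dots,a_r$ are disjoint blocks of size at most $s$, then $\sum_l g_la_l$ has covariance at most $s$ times the identity.
Thus $\sqrt s\,g$ is distributed as this vector plus an independent centred one, and by Jensen's inequality,
\begin{equation}\label{eq10}
\E\psi\Bigl(\sum_l g_la_l\Bigr)\leq\sqrt{s}\,\E\psi(g).
\end{equation}
The same argument applied to a single vector $x$ gives
\begin{equation}\label{eq11}
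\psi(x)\leq\sqrt{\pi/2}\,\norm{x}_2\,\E\psi(g).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop2}]
Compose $\norm{\cdot}$, $\fhi$ and $\psi$ with the injective map $x\mapsto\mu^{-1}\sum_l x_lu_l$ given by Lemma~\ref{lemma1}, and keep the same notation.
This amounts to passing to a subspace of $X$.
We are now in $\R^n$, the seminorm $\fhi$ is flat, and by \eqref{eq10},
\[ \rho:=\E\psi(g)\leq(2R)^{J/2}/Q. \]

Let $v$ and $y$ be as in Lemma~\ref{lemma3}, with the $\theta_l$ symmetric.
By the contraction principle, the comparison of random signs with Gaussians, and \eqref{eq10}, we have $\E\psi(y)\leq2\rho\sqrt q$.
By \eqref{eq11}, $\psi(v)\leq2\rho\sqrt q$, and $\psi(y)$ is a convex $2\rho\sqrt q$-Lipschitz function of $\theta$.
So \eqref{eq9} gives $\psi(v)+\psi(y)\leq C\rho\sqrt{q\log d}$ with probability at least $1-d^{-4}$.
By \eqref{eq6} this bound is at most $\eta$ if $C_0$ is large enough.
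Together with Lemma~\ref{lemma3} we obtain that, with probability at least $1-2d^{-4}$,
\begin{equation}\label{eq12}
\bigl|\norm{v+\beta y}-\E\fhi(v+\beta y)\bigr|\leq12\eta\quad\text{and}\quad\norm{\beta y}\leq\alpha+\eta.
\end{equation}

Take $\lambda$, $\cB=\{b_1,\dots,b_m\}$ and $\cZ$ from Lemma~\ref{lemma2}, and let $\gamma=\beta/8$.
Let $\epsi_{i,a}$ $(1\leq i\leq m,\ a\in\cZ)$ and $\sigma_1,\dots,\sigma_m$ be independent random signs, and put
\[ x_i=b_i+\frac\beta2\sum_{a\in\cZ}\epsi_{i,a}\,a. \]
Fix distinct $i,j$ and let $v=b_i-b_j$.
This is a block of size at most $q$, and $\fhi(v)\geq\lambda-\eta-\alpha\geq1-2\alpha$ by \eqref{eq7} and \eqref{eq8}.
With $\zeta_a=\frac12(\epsi_{i,a}-\epsi_{j,a})$ we have
\begin{align*}
x_i-x_j&=v+\beta\sum_{a\in\cZ}\zeta_aa,\\
x_i-x_j+4\gamma h_{ij}(\sigma)&=v+\beta\Bigl(\sum_{a\in\cZ}\zeta_aa+\sum_{l\neq i,j}\frac{\sigma_l}{2}\,b_l\Bigr).
\end{align*}
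Both vectors have the form $v+\beta y$ considered in \eqref{eq12}.
For the first, the expectation of $\fhi$ is at least $\lambda-\eta$ by \eqref{eq8}.
For the second it is at most $\lambda+\eta$, by \eqref{eq8} and Jensen's inequality, because $\sigma_l/2=\E(\frac12(\sigma_l-\sigma_l')\mid\sigma_l)$ for an independent random sign $\sigma_l'$.
Hence with probability at least $1-4d^{-4}$,
\begin{gather*}
\norm{(x_i-x_j)-(b_i-b_j)}\leq\alpha+\eta,\qquad \norm{x_i-x_j}\geq\lambda-13\eta,\\
\norm{x_i-x_j+4\gamma h_{ij}(\sigma)}\leq\lambda+13\eta.
\end{gather*}
Since $\gamma\lambda/10\geq\beta/80=25\eta$, these imply the inequalities in \eqref{eq1} and \eqref{eq2} for the pair $(i,j)$.

There are at most $d^2$ ordered pairs, so all of these inequalities hold simultaneously with probability at least $1-4d^{-2}>1/2$.
We may therefore fix the signs $\epsi_{i,a}$ so that they hold for more than half of the $\sigma\in\{\pm1\}^m$.
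Proposition~\ref{prop1} now gives
\[ e(X)\geq\frac m2\geq\frac{d}{8(4R)^J(32/\beta)^T}, \]
and by \eqref{eq6} this is at least $d/Q$ if $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Choose coordinates in which $\norm{x}_\infty\leq\norm{x}\leq D\norm{x}_\infty$, and apply Proposition~\ref{prop2} with $\fhi=\norm{\cdot}$, $\psi=0$ and $L=D$.
\end{proof}

\section{Lower bounds for spaces without large Euclidean subspaces}\label{sec4}
It remains to split a norm with small Gaussian mean into two parts $\fhi$ and $\psi$ as in Proposition~\ref{prop2}.
We do this on a random set of coordinates, an idea used by Talagrand \cite{TalEmb} to find copies of $\ell_\infty^m$.
We need his majorizing measure theorem \cite[Chapter~2]{TalBook}: every bounded non-empty set $F\subseteq\R^n$ has subsets $F_0,F_1,\dots$ with $\card{F_0}=1$ and $\card{F_j}\leq2^{2^j}$ such that
\begin{equation}\label{eq13}
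\sup_{f\in F}\sum_{j\geq0}2^{j/2}\min_{f'\in F_j}\norm{f-f'}_2\leq C\,\E\sup_{f\in F}f(g).
\end{equation}
The splitting of increments by the size of their coordinates, used below, is a standard device from the same book.

\begin{lemma}\label{lemma4}
Let $\norm{\cdot}$ be a norm on $\R^n$ with $\E\norm{g}\leq M$, and let $0<\delta\leq1$ with $\delta^2n\geq8$.
Then there exist a set $I$ of at least $\delta^2n/2$ coordinates and seminorms $\fhi,\psi$ on $\R^I$ such that for all $x\in\R^I$,
\[ \bigl|\norm{x}-\fhi(x)\bigr|\leq\psi(x),\qquad \fhi(x)\leq C_2M\norm{x}_\infty,\qquad \E\psi(g)\leq C_2\delta M, \]
where $C_2$ is an absolute constant.
\end{lemma}
\begin{proof}
Apply \eqref{eq13} to the dual unit ball $F$.
Every $f\in F$ has $\norm{f}_2=\sqrt{\pi/2}\,\E\abs{f(g)}\leq2M$, so we may take $F_0=\{0\}$ and still bound the left-hand side by $CM$.
Let $U_j=F_j-F_{j-1}$ for $j\geq1$, so that $\card{U_j}\leq4^{2^j}$.
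Taking differences of successive nearest points, we write each $f\in F$ as
\begin{equation}\label{eq14}
f=\sum_{j\geq1}u_j(f),\quad\text{where } u_j(f)\in U_j\ \text{ and }\ \sum_{j\geq1}2^{j/2}\norm{u_j(f)}_2\leq CM.
\end{equation}

Put each coordinate into $I$ independently with probability $\delta^2$.
For $j\geq1$ and non-zero $u\in U_j$ let
\[ \tau=\delta\,2^{-j/2}\norm{u}_2\quad\text{and}\quad W=\sum_{l\in I}\min\{1,u_l^2/\tau^2\}. \]
Then $W$ is a sum of independent random variables in $[0,1]$, and $\E W\leq2^j$.
Thus $\E e^W\leq\exp(2\cdot2^j)$ and $\Prob(W>6\cdot2^j)\leq\exp(-4\cdot2^j)$.
The sum of these probabilities over all $j$ and $u$ is at most $\sum_{j\geq1}(4e^{-4})^{2^j}<1/100$.
By Chebyshev's inequality, $\card{I}\geq\delta^2n/2$ with probability at least $1/2$.
We may thus fix an $I$ of at least this size such that $W\leq6\cdot2^j$ for all $j$ and $u$.

Write the restriction of $u\in U_j$ to $I$ as $u'+u''$, where $u'$ keeps the coordinates with $\abs{u_l}>\tau$ and $u''$ keeps the others.
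(Here $u'$ and $u''$ depend on $j$ as well, and both are $0$ if $u=0$.)
The bound on $W$ shows that $u'$ has at most $6\cdot2^j$ non-zero coordinates and that $\norm{u''}_2^2\leq6\cdot2^j\tau^2$.
Hence
\begin{equation}\label{eq15}
\norm{u'}_1\leq\sqrt6\,2^{j/2}\norm{u}_2\quad\text{and}\quad\norm{u''}_2\leq\sqrt6\,\delta\norm{u}_2.
\end{equation}
For $f\in F$ let $f'=\sum_ju_j(f)'$ and $f''=\sum_ju_j(f)''$, and for $x\in\R^I$ define
\[ \fhi(x)=\sup_{f\in F}\abs{f'(x)},\qquad \psi(x)=\sup_{f\in F}\abs{f''(x)}. \]
Since $f=f'+f''$ on $\R^I$, we have $\abs{\norm{x}-\fhi(x)}\leq\psi(x)$.
By \eqref{eq14} and \eqref{eq15}, $\norm{f'}_1\leq CM$, which gives the bound on $\fhi$.
Finally, let
\[ Y=\sup\Bigl\{\frac{\abs{u''(g)}}{\delta\,2^{j/2}\norm{u}_2}: j\geq1,\ u\in U_j\setminus\{0\}\Bigr\}. \]
By \eqref{eq15}, $\Prob(Y>s)\leq2\sum_{j\geq1}4^{2^j}\exp(-2^js^2/12)$ for all $s>0$, so $\E Y\leq C$.
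By \eqref{eq14}, $\psi(g)\leq C\delta MY$, and the bound on $\E\psi(g)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Every $2$-dimensional space is within $\sqrt2$ of $\ell_2^2$, so $k\geq2$, and we may assume that $d\geq3$.
Identify $X$ with $\R^d$ so that the Euclidean unit ball is the ellipsoid of maximal volume in the unit ball of $X$.
Then $\norm{x}\leq\norm{x}_2$.
We use three classical facts \cite{MS}.
By Milman's theorem, $\E\norm{g}\leq C\sqrt k$.
By the Dvoretzky--Rogers lemma, we may choose the orthonormal basis so that $\norm{e_l}\geq1/4$ for $l\leq n:=\lfloor d/2\rfloor$.
As a consequence of these two, $\log d\leq Ck$.

Restrict the norm to the span of $e_1,\dots,e_n$ and multiply it by $8$.
We obtain a norm on $\R^n$ with $\norm{e_l}\geq2$ for all $l$ and $\E\norm{g}\leq M:=C\sqrt k$.
Let
\[ L=\max\{2,C_2M\},\qquad Q=(2^L\log d)^{C_0\log L},\qquad \delta=\frac{1}{LQ}. \]
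Suppose first that $\delta^2n\geq8$, and take $I$, $\fhi$ and $\psi$ from Lemma~\ref{lemma4}.
Then $4\leq\card{I}\leq d$, $\fhi(x)\leq L\norm{x}_\infty$ and $\E\psi(g)\leq1/Q$.
By \eqref{eq11}, $\fhi(e_l)\geq2-\psi(e_l)\geq2-2/Q\geq1$ for $l\in I$.
Proposition~\ref{prop2} therefore applies to $\R^I$, and gives
\[ e(X)\geq\frac{\card{I}}{Q}\geq\frac{n}{2L^2Q^3}\geq\frac{d}{24L^2Q^3}. \]
If $\delta^2n<8$, then the last fraction is less than $1$, so the same bound holds.
Since $L\leq C\sqrt k$ and $\log d\leq Ck$, we have $24L^2Q^3\leq\exp(C\sqrt k\log k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $k=k(X)$.
Then $\ell_\infty^N$ has a subspace within distance $2D$ of $\ell_2^k$, so there are linear functionals $f_1,\dots,f_N$ on $\R^k$ with $\norm{x}_2\leq\max_i\abs{f_i(x)}\leq2D\norm{x}_2$ for all $x$.
Taking expectations at $x=g$ gives
\[ \sqrt{k/2}\leq\E\norm{g}_2\leq\E\max_i\abs{f_i(g)}\leq2D\sqrt{2\log(2N)}. \]
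Thus $k\leq16D^2\log(2N)$, and the result follows from Theorem~\ref{th2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS}
N.~Alon, M.~Buci\'c, and L.~Sauermann, \emph{Unit and distinct distances in typical norms}, Geom.\ Funct.\ Anal.\ \textbf{35} (2025), 1--42.

\bibitem{AM}
N.~Alon and V.~D.~Milman, \emph{Embedding of $l_\infty^k$ in finite-dimensional Banach spaces}, Israel J.\ Math.\ \textbf{45} (1983), 265--280.

\bibitem{Averkov}
G.~Averkov, \emph{On nearly equilateral simplices and nearly $l_\infty$ spaces}, Canad.\ Math.\ Bull.\ \textbf{53} (2010), 394--397.

\bibitem{Brass}
P.~Bra{\ss}, \emph{On equilateral simplices in normed spaces}, Beitr\"age Algebra Geom.\ \textbf{40} (1999), 303--307.

\bibitem{Chalmers}
L.~R.~Chalmers, \emph{Kusner's conjecture on equilateral sets is false}, arXiv:2608.14013.

\bibitem{Dekster}
B.~V.~Dekster, \emph{Simplexes with prescribed edge lengths in Minkowski and Banach spaces}, Acta Math.\ Hungar.\ \textbf{86} (2000), 343--358.

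\bibitem{Frankl}
N.~Frankl, \emph{Large equilateral sets in subspaces of $\ell_\infty^n$ of small codimension}, Discrete Comput.\ Geom.\ \textbf{67} (2022), 882--893.

\bibitem{GXZ}
H.-J.~Ge, Z.~Xu, and Y.~Zhou, \emph{Kusner's conjecture: Exact values and linear bounds}, arXiv:2606.03987.

\bibitem{Guy}
R.~K.~Guy, \emph{An olla-podrida of open problems, often oddly posed}, Amer.\ Math.\ Monthly \textbf{90} (1983), 196--199.

\bibitem{James}
R.~C.~James, \emph{Uniformly non-square Banach spaces}, Ann.\ of Math.\ (2) \textbf{80} (1964), 542--550.

\bibitem{Kobos}
T.~Kobos, \emph{Equilateral dimension of some classes of normed spaces}, Numer.\ Funct.\ Anal.\ Optim.\ \textbf{35} (2014), 1340--1358.

\bibitem{Makeev}
V.~V.~Makeev, \emph{Equilateral simplices in normed $4$-space}, Zap.\ Nauchn.\ Sem.\ POMI \textbf{329} (2005), 88--91.

\bibitem{MV}
S.~K.~Mercourakis and G.~Vassiliadis, \emph{Equilateral sets in infinite dimensional Banach spaces}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{142} (2014), 205--212.

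\bibitem{MS}
V.~D.~Milman and G.~Schechtman, \emph{Asymptotic theory of finite dimensional normed spaces}, Lecture Notes in Math.\ \textbf{1200}, Springer-Verlag, Berlin, 1986.

\bibitem{Petty}
C.~M.~Petty, \emph{Equilateral sets in Minkowski spaces}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{29} (1971), 369--374.

\bibitem{Sauer}
N.~Sauer, \emph{On the density of families of sets}, J.\ Combin.\ Theory Ser.~A \textbf{13} (1972), 145--147.

\bibitem{Shelah}
S.~Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J.\ Math.\ \textbf{41} (1972), 247--261.

\bibitem{Sw}
K.~J.~Swanepoel, \emph{A problem of Kusner on equilateral sets}, Arch.\ Math.\ (Basel) \textbf{83} (2004), 164--170.

\bibitem{SV}
K.~J.~Swanepoel and R.~Villa, \emph{A lower bound for the equilateral number of normed spaces}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{136} (2008), 127--131.

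\bibitem{ST}
S.~J.~Szarek and M.~Talagrand, \emph{An ``isomorphic'' version of the Sauer--Shelah lemma and the Banach--Mazur distance to the cube}, Geometric aspects of functional analysis (1987--88), Lecture Notes in Math.\ \textbf{1376}, Springer-Verlag, Berlin, 1989, 105--112.

\bibitem{TalEmb}
M.~Talagrand, \emph{Embedding of $l_k^\infty$ and a theorem of Alon and Milman}, Geometric aspects of functional analysis (Israel, 1992--1994), Birkh\"auser, Basel, 1995, 289--293.

\bibitem{TalNew}
M.~Talagrand, \emph{A new look at independence}, Ann.\ Probab.\ \textbf{24} (1996), 1--34.

\bibitem{TalBook}
M.~Talagrand, \emph{Upper and lower bounds for stochastic processes}, Springer-Verlag, Heidelberg, 2014.

\bibitem{Xiong}
N.~Xiong, \emph{Kusner's conjecture is false for $p>4$}, arXiv:2609.14794.

\bibitem{Yang}
K.~Yang, \emph{Petty's equilateral-set conjecture in dimension five}, arXiv:2610.39967.

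\end{thebibliography}
\end{document}
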